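\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\title[An explicit solution of a traffic flow model]{A short proof of the sharp critical threshold for a traffic flow model with look-ahead dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35L67}
\keywords{nonlocal conservation law, traffic flow, critical threshold, explicit solution, blowup time}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\ubar{\bar{u}}

\begin{document}

\begin{abstract}
We give a short proof of the sharp critical threshold of Lee and Tan for the Arrhenius traffic flow model with infinite look-ahead distance. The characteristic paths are computed in closed form. Existence, uniqueness, the threshold and the exact time of wave break-down are all read off from the resulting formula.
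\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Cauchy problem for the nonlocal traffic flow model
\begin{equation}\label{main}
\begin{cases}
\pa_tu+\pa_x\big(u(1-u)e^{-\ubar}\big)=0,& t>0,\ x\in\R,\\
u(0,x)=u_0(x),& x\in\R,
\end{cases}
\qquad \ubar(t,x)=\int_x^\infty u(t,y)\,dy.
\end{equation}
The unknown $u\in[0,1]$ is the density of vehicles. They travel with velocity $v=(1-u)e^{-\ubar}$, so each driver is slowed down by the total mass $\ubar$ on the road ahead. The question is which smooth initial data stay smooth, and which develop an infinite slope in finite time (\emph{wave break-down}).

\subsection{Look-ahead traffic models}
Without the factor $e^{-\ubar}$, equation \eqref{main} is the Lighthill--Whitham--Richards model. The factor was introduced by Sopasakis and Katsoulakis \cite{SK}, with $\ubar$ measured over a finite distance. For that model, sufficient conditions for break-down are given in \cite{LiLi,LeeLiu} and, most recently, in \cite{CLY}. The model \eqref{main}, in which the distance is infinite, was studied by Lee and Tan \cite{LT}.

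\subsection{Critical thresholds and earlier proofs}
Lee and Tan \cite[Theorem 1.1]{LT} found a curve $\pa_xu=\sigma(u)$ that exactly separates global regularity from break-down in \eqref{main}. Hamori and Tan \cite{HT1} extended the result to a class of fluxes, for data with $\sup u_0<1$. They also found explicit threshold functions, which for \eqref{main} give $\sigma(u)=u(1-u)$.

Both proofs have two stages. First, $H^s$ energy estimates, based on the Kato--Ponce commutator estimate, give local wellposedness and a regularity criterion. Second, the pair $(u,\pa_xu)$ is followed in a phase plane. In \cite{LT}, the second stage consists of an invariant region, a lower bound on the slope, a decay estimate for $u$, a uniform separation of supercritical trajectories from $\sigma$, and a Riccati comparison.

\subsection{Main result}
We prove the theorem of Lee and Tan without either stage. The proof also identifies the blowup time.

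\begin{theorem}[Sharp critical threshold]\label{thm:main}
Let $s>3/2$, and let $u_0\in L^1\cap H^s(\R)$ with $0\le u_0\le1$. Let $\sigma$ be the threshold function of \cite{LT}, defined by \eqref{eq:sigma} below; explicitly, $\sigma(z)=z(1-z)$.
\begin{itemize}
\item Suppose that $u_0$ is \textbf{subcritical}:
\begin{equation}\label{sub}
u_0'(x)\le\sigma(u_0(x))\quad\text{for all }x\in\R.
\end{equation}
Then \eqref{main} has a unique solution $u\in C([0,T];L^1\cap H^s(\R))$ for every $T>0$.
\item Suppose that $u_0$ is \textbf{supercritical}:
\begin{equation}\label{super}
u_0'(x_0)>\sigma(u_0(x_0))\quad\text{for some }x_0\in\R.
\end{equation}
Then the time $T_*>0$ given by \eqref{eq:Tstar} is finite, there is a unique solution in the same class for every $T<T_*$, and
\[\lim_{t\uparrow T_*}\|\pa_xu(t,\cdot)\|_{L^\infty}=+\infty.\]
\end{itemize}
\end{theorem}

\begin{remark}
The idea is to split the slow down factor as $e^{-\ubar}=v+p$, with $p=ue^{-\ubar}$. In these variables the characteristic system is
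\[\dot X=v-p,\qquad \dot v=0,\qquad \dot p=-p^2,\]
which can be integrated at once. Condition \eqref{sub} says that the initial velocity is nondecreasing. Just as for the Burgers equation, this is the condition under which the paths never meet. Vacuum and maximal density need no separate treatment.
\end{remark}

\begin{remark}
The identity $\dot v=0$ is the constant-kernel case of a formula of Hamori and Tan \cite[proof of Proposition 3.1]{HT2}, who use it to obtain a maximum principle for a second-order model. Reading a threshold from the Jacobian of an explicit flow is a classical device; see \cite{ELT} for the Euler--Poisson equations. What we add is the closed equation $\dot p=-p^2$, and with it the explicit solution and its lifespan. We are not aware of an earlier appearance of these.
\end{remark}

Section \ref{sec:local} solves \eqref{main} up to time $T_*$, and Section \ref{sec:threshold} deduces Theorem \ref{thm:main}. Section \ref{sec:close} contains an example and comments on other models. Appendix \ref{sec:app} checks that the explicit solution lies in $H^s$. The only results quoted, beyond basic real analysis and ODE theory, are the three textbook properties of Sobolev spaces listed there.

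\section{Local wellposedness and the explicit solution}\label{sec:local}
Let $u_0$ be as in Theorem \ref{thm:main}, and let $m=\int_\R u_0\,dx$. We write
\[w=e^{-\ubar},\qquad v=(1-u)w,\qquad p=uw,\]
so that $w=v+p$ and $u=p/w$. Since $\pa_x\ubar=-u$,
\begin{equation}\label{eq:vx}
\pa_xw=p,\qquad \pa_xv=w\,\big(u(1-u)-\pa_xu\big).
\end{equation}
The initial values $w_0,v_0,p_0$ lie in $[0,1]$, and $w_0\ge e^{-m}$. By Sobolev embedding they are $C^1$, and $p_0$ and $v_0'$ vanish at $\pm\infty$. The first identity in \eqref{eq:vx} gives
\begin{equation}\label{eq:p0}
p_0'=p_0-v_0'.
\end{equation}
Functions with subscript $0$ are always evaluated at the starting point $x$ of a path.

\subsection{Characteristic paths and uniqueness}
The characteristic speed of \eqref{main} is $(1-2u)w=v-p$. We write $\dot f=\pa_tf+(v-p)\pa_xf$.

\begin{proposition}[Explicit solution]\label{prop:unique}
Let $u\in C([0,T];L^1\cap H^s(\R))$ solve \eqref{main}. Then the characteristic path starting at $x$ is
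\begin{equation}\label{eq:X}
X(t,x)=x+tv_0-\log(1+tp_0),
\end{equation}
and along it
\begin{equation}\label{eq:vp}
v(t,X)=v_0,\qquad p(t,X)=\frac{p_0}{1+tp_0}.
\end{equation}
In particular, there is at most one such solution.
\end{proposition}

\begin{proof}
The functions $u$, $\pa_xu$ and $\ubar$ are bounded and continuous on $[0,T]\times\R$. The equation $\pa_tu=-\pa_x(uv)$ then shows that $u$ is $C^1$. Integrating it over $[0,t]\times[x,R]$ and letting $R\to\infty$ gives $\pa_t\ubar=uv$. Thus $w$ is $C^1$, and $\pa_tw=-pv$. Together with \eqref{eq:vx}, this yields
\[\dot w=-pv+(v-p)p=-p^2,\qquad \dot u=-u\,\pa_xv-p\,\pa_xu=-u^2v.\]
Therefore
\[\dot v=(1-u)\dot w-w\dot u=-(1-u)u^2w^2+u^2vw=0,\qquad \dot p=\dot w-\dot v=-p^2.\]
The speed $v-p$ is bounded, continuous and uniformly Lipschitz in $x$. So each point of $[0,T]\times\R$ lies on exactly one characteristic path, defined on all of $[0,T]$. Integrating along it gives \eqref{eq:vp}, and integrating $\pa_tX=v-p$ gives \eqref{eq:X}. These formulas determine $u=p/(v+p)$ everywhere.
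\end{proof}

\subsection{The Jacobian}
From now on, $X$ denotes the function \eqref{eq:X}, which is defined for all $t\ge0$. It satisfies $|X-x|\le t$. By \eqref{eq:p0},
\begin{equation}\label{eq:J}
\pa_xX=1+tv_0'-\frac{t(p_0-v_0')}{1+tp_0}=\frac{D}{1+tp_0},\qquad D(t,x):=1+t(2+tp_0)v_0'.
\end{equation}
To locate the first zero of $D$, let $a=\max\{-v_0',0\}$, and define $T_*\in(0,\infty]$ by
\begin{equation}\label{eq:Tstar}
\frac1{T_*}=\max_{x\in\R}\Big(a+\sqrt{a^2+ap_0}\Big).
\end{equation}
The maximum exists, because the function is continuous, nonnegative, and vanishes at $\pm\infty$. Note that $T_*=\infty$ if and only if $v_0'\ge0$ on $\R$.

\begin{lemma}\label{lem:D}
For $0\le t<T_*$ and $x\in\R$, we have $D(t,x)\ge1-t/T_*$. If $T_*<\infty$, there is a point $x_*$ with $v_0'(x_*)<0$ and $D(T_*,x_*)=0$.
\end{lemma}

\begin{proof}
If $T_*=\infty$, then $D\ge1$. Suppose $T_*<\infty$. The expression in \eqref{eq:Tstar} is the largest root $\lambda$ of $\lambda^2=2a\lambda+ap_0$. Hence $T_*(2+T_*p_0)a\le1$ on $\R$, with equality at a maximum point $x_*$. The equality gives the second claim, and the inequality gives $D\ge1-t(2+T_*p_0)a\ge1-t/T_*$.
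\end{proof}

\subsection{Existence}
We now check that the formulas do produce a solution.

\begin{proposition}[Existence]\label{prop:exist}
For every $T<T_*$, formulas \eqref{eq:X}--\eqref{eq:vp} define a solution $u\in C([0,T];L^1\cap H^s(\R))$ of \eqref{main}, and $0\le u\le1$.
\end{proposition}

\begin{proof}
By \eqref{eq:J} and Lemma \ref{lem:D}, $\pa_xX$ lies between two positive constants on $[0,T]\times\R$. So $(t,x)\mapsto(t,X)$ is a $C^1$ diffeomorphism of this strip. \emph{Define} $v$ and $p$ by \eqref{eq:vp}, and set $w=v+p$ and $u=p/w$. Then $v,p\ge0$ and $w>0$. All four functions are $C^1$, $0\le u\le1$, and $u(0,\cdot)=u_0$.

Differentiate $w(t,X)=v_0+p_0/(1+tp_0)$ in $x$ and in $t$:
\[\pa_xw\cdot\pa_xX=v_0'+\frac{p_0-v_0'}{(1+tp_0)^2}=\frac{p_0D}{(1+tp_0)^2}=p\,\pa_xX,\qquad \pa_tw+(v-p)\pa_xw=-p^2.\]
Thus $\pa_xw=p$ and $\pa_tw=-pv$, that is,
\begin{equation}\label{eq:logw}
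\pa_x\log w=u,\qquad \pa_t\log w=-uv.
\end{equation}
Equating mixed derivatives gives $\pa_tu+\pa_x(uv)=0$. By \eqref{eq:vp}, $w(t,\cdot)$ has the same limits as $v_0$, namely $1$ at $+\infty$ and $e^{-m}$ at $-\infty$. Integrating the first identity in \eqref{eq:logw} therefore gives $w=e^{-\ubar}$ and $\int_\R u\,dx=m$. In particular $v=(1-u)e^{-\ubar}$, so $u$ solves \eqref{main}.

Since $u\ge0$ and its mass is constant, dominated convergence gives
\[\|u(t)-u(\tau)\|_{L^1}=2\int_\R\big(u(\tau)-u(t)\big)_+\,dx\to0\quad\text{as }t\to\tau.\]
Finally, \eqref{eq:vp} yields
\begin{equation}\label{eq:u}
u(t,X(t,x))=\frac{p_0}{w_0+tp_0v_0}=\frac{u_0}{1+tu_0v_0},
\end{equation}
and this function belongs to $C([0,T];H^s)$ by Lemma \ref{lem:Hs}.
\end{proof}

\section{Critical threshold}\label{sec:threshold}
Propositions \ref{prop:unique} and \ref{prop:exist} give a unique solution on $[0,T]$ for every $T<T_*$. To prove Theorem \ref{thm:main}, it remains to relate $T_*$ to $\sigma$ and to examine the slope as $t\uparrow T_*$.

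\subsection{The threshold function}
In \cite[Section 3.1]{LT}, $\sigma$ is the continuous function on $[0,1]$ determined by
\begin{equation}\label{eq:sigma}
\sigma'(z)=\frac{2\sigma^2-(3z-5z^2)\sigma-z^3(1-z)}{-z^2(1-z)}\quad(0<z<1),\qquad \sigma(0)=0,\quad\sigma'(0)=1.
\end{equation}
For completeness, we recall why $\sigma(z)=z(1-z)$, following \cite[Theorems 1.3 and 3.1]{HT1}. This function solves \eqref{eq:sigma}, as both sides equal $1-2z$. For any solution $\sigma$, the difference $\delta=\sigma-z(1-z)$ satisfies
\[\delta'=-\frac{2\sigma-z+3z^2}{z^2(1-z)}\,\delta,\qquad\delta(0)=0.\]
Since $\sigma'(0)=1$, the coefficient is negative near $0$. So $\delta^2$ is nonincreasing there, and hence zero. By uniqueness for linear equations, $\delta\equiv0$.

The second identity in \eqref{eq:vx} now reads
\begin{equation}\label{eq:key}
\pa_xv=e^{-\ubar}\big(\sigma(u)-\pa_xu\big).
\end{equation}

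\subsection{Global regularity for subcritical data}
If \eqref{sub} holds, then $v_0'\ge0$ by \eqref{eq:key}. Hence $T_*=\infty$, which is the first part of Theorem \ref{thm:main}.

\subsection{Finite time break-down for supercritical data}
If \eqref{super} holds, then $v_0'(x_0)<0$ by \eqref{eq:key}, so $T_*<\infty$. Let $x_*$ be as in Lemma \ref{lem:D}. Differentiating $v(t,X)=v_0$ in $x$, we find along the path starting at $x_*$ that
\[\pa_xv(t,X)=\frac{v_0'}{\pa_xX}=\frac{(1+tp_0)\,v_0'}{D(t,x_*)}\to-\infty\quad\text{as }t\uparrow T_*.\]
Since $\sigma(u)\ge0$ and $\ubar\ge0$, \eqref{eq:key} gives $\pa_xu=\sigma(u)-e^{\ubar}\pa_xv\to+\infty$ along this path. The proof of Theorem \ref{thm:main} is complete.\qed

\section{An example and further discussion}\label{sec:close}
Let $u_0(x)=c/(b^2+x^2)$ with $0<c\le b^2$. Then
\[\sigma(u_0)-u_0'=\frac{c\,\big((x+1)^2+b^2-1-c\big)}{(b^2+x^2)^2}.\]
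So the solution is globally regular exactly when $c\le b^2-1$. In either case it is given by \eqref{eq:X} and \eqref{eq:u} throughout its lifespan, which makes this family a convenient test for numerical schemes.

The velocity also gives a meaning to the thresholds $\sigma_J(u)=u(1-u)/J$ found in \cite{HT1} for the fluxes $u(1-u)^Je^{-\ubar}$. Where $u<1$, the inequality $\pa_xu\le\sigma_J(u)$ is equivalent to $\pa_x\big((1-u)^Je^{-\ubar}\big)\ge0$.

The argument depends on the look-ahead distance being infinite. If $\ubar=\int_x^{x+L}u\,dy$, the same computation gives
\[\dot v(t,x)=v(t,x)\,u(t,x+L)\,\big(v(t,x+L)-v(t,x)\big),\]
and the characteristic system no longer closes.

\appendix
\section{Composition in Sobolev spaces}\label{sec:app}
We use the following standard properties of $H^r=H^r(\R)$; see \cite{BL,RS}.
\begin{itemize}
\item[(S1)] For $\alpha>1/2$, $H^\alpha$ embeds into the continuous functions vanishing at $\pm\infty$, and multiplication is bounded from $H^\alpha\times H^r$ to $H^r$ for $0\le r\le\alpha$.
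\item[(S2)] A linear operator of norm at most $M$ on both $L^2$ and $H^1$ has norm at most $M$ on $H^r$ for $0\le r\le1$.
\item[(S3)] If $\Phi$ is Lipschitz, $\Phi(0)=0$ and $0\le r\le1$, then $\Phi(g)\in H^r$ whenever $g\in H^r$.
\end{itemize}
The argument below is the usual one for Sobolev diffeomorphisms, compare \cite{IKT}. We include it because $X-x$ does not decay at infinity, as is assumed there. Write $C_TH^r=C([0,T];H^r)$.

\begin{lemma}\label{lem:Hs}
For $T<T_*$, the function $u$ defined by \eqref{eq:X} and \eqref{eq:u} belongs to $C_TH^s$.
\end{lemma}

\begin{proof}
\emph{Step 1: the data.} Multiplication by $w_0$ preserves $H^r$ for $0\le r\le s$. For $r\le1$ this follows from (S2), since $w_0$ and $w_0'$ are bounded. For $r>1$ it follows by induction on $\lceil r\rceil$ from $(w_0f)'=w_0(f'+u_0f)$ and (S1). Hence
\[p_0=w_0u_0\in H^s,\qquad u_0v_0=(1-u_0)p_0\in H^s,\qquad v_0'=p_0-p_0'\in H^{s-1}.\]

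\emph{Step 2: quotients.} Let $\alpha>1/2$, $g\in C_TH^\alpha$ and $\inf(1+g)>0$. We claim that $f=(1+g)^{-1}-1\in C_TH^\alpha$. At each fixed time, $f\in H^{\min\{1,\alpha\}}$ by (S3). If $f\in H^r$ with $1\le r<\alpha$, then $\pa_xf=-(1+f)^2\pa_xg$ and (S1) give $f\in H^{\min\{r+1,\alpha\}}$. So $f\in H^\alpha$. Continuity in time follows because inversion is continuous in the Banach algebra $\R\oplus H^\alpha$. Taking $g=tu_0v_0$ and $g=D-1$, we obtain
\[U:=\frac{u_0}{1+tu_0v_0}\in C_TH^s,\qquad \frac1{\pa_xX}-1=\frac{1+tp_0}{D}-1\in C_TH^{s-1}.\]

\emph{Step 3: change of variables.} Let $S_tf=f\circ X(t,\cdot)^{-1}$. We claim that $F\in C_TH^r$ implies $S_tF(t)\in C_TH^r$ for $0\le r\le s$. This proves the lemma, since $u(t)=S_tU(t)$.

Let $r\le1$. As $\pa_xX$ lies between two positive constants, the operators $S_t$ are uniformly bounded on $L^2$ and $H^1$, and thus on $H^r$ by (S2). For $f\in C_c^\infty(\R)$, the function $(t,y)\mapsto S_tf(y)$ is $C^1$ with compact support in $[0,T]\times\R$, so it lies in $C_TH^1$. By density and the uniform bound, $S_t$ is strongly continuous on $H^r$, and the claim follows.

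For $1<r\le s$, we have
\[\pa_x(S_tF)=S_t\Big(\frac{\pa_xF}{\pa_xX}\Big),\]
and $\pa_xF/\pa_xX\in C_TH^{r-1}$ by Step 2 and (S1) with $\alpha=s-1$. Induction on $\lceil r\rceil$ finishes the proof.
\end{proof}

\end{document}
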